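\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}_\infty}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\KI}{K_\infty}
\newcommand{\CI}{{\mathbb C}_\infty}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Stab}{Stab}

\title{A short proof of the regulator formula for $K_1$\\
of a product of Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
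\maketitle

\begin{abstract}
Consani and Sreekantan expressed the derivative at $s=0$ of a
Rankin--Selberg $L$-function over $\F_q(T)$ as the regulator of a class
in $H^3_{\M}(X_0(I)\times X_0(I),\Q(2))$. We give a short proof, valid
for every pair of cusp forms of square-free level $I$. Comparing a
lattice $\Lambda$ with $T^{-1}\Lambda$ turns its zeta function into a
finite sum. This one identity supplies the continuation of the
$L$-function, the Kronecker limit formula and the cuspidal relations
needed to build the class.

\vspace{.1in}
\noindent{\bf Mathematics Subject Classification}: 11F52, 11G40.
\end{abstract}

\section{Introduction}

For a lattice $\Lambda\subset\C$, Kronecker's first limit formula can be
written as the expansion at $s=0$
\begin{equation}\label{classical}
\sum_{0\neq\lambda\in\Lambda}|\lambda|^{-s}
=-1-\frac{s}{12}\ln|\Delta(\Lambda)|+O(s^2),
\end{equation}
where the series is continued analytically and $\Delta$ is the
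discriminant. At lattices with complex multiplication, \eqref{classical}
relates derivatives of $L$-functions to units. Integrated against two
cusp forms, it leads to Beilinson's theorem \cite{Be} on $K_1$ of a
product of modular curves.

Consani and Sreekantan \cite{CS} found the counterpart of that theorem
for Drinfeld modular curves. We prove it in the following form.

\begin{thm}\label{main}
Let $I\neq1$ be a monic square-free polynomial in $\F_q[T]$. There is a
class $\Xi_0(I)\in H^3_{\M}(X_0(I)\times X_0(I),\Q(2))$ with the
following property. For all cusp forms $f,g$ of JLD-type for
$\Gamma_0(I)$, the Rankin--Selberg function $L_{f,g}(s)$ vanishes at
$s=0$ and
\begin{equation}\label{formula}
\langle\reg(\Xi_0(I)),f\bar g\rangle
=-\kappa\,\frac{q-1}{\ln q}\,L'_{f,g}(0),
\qquad \kappa=\frac{q^2(q+1)}{2}.
\end{equation}
\end{thm}

The theorem of \cite{CS} is the case where $I=I_1I_2$ and $f,g$ are
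normalized newforms of levels $I_1,I_2$. The rational number $\kappa$
depends on how the class is scaled; see Remark~\ref{constant}.

The argument in \cite{CS} starts at $s=1$, from Gekeler's theorem
\cite{Ge3} on a conditionally convergent Eisenstein series. It reaches
$s=0$ by a functional equation due to Papikian \cite{Pa}, and it removes
the unwanted terms by orthogonality of newforms. The class is then
built by computing ramification at the cusps and factoring a modular
unit, one prime at a time, into units supported on two cusps.
Sreekantan's later version \cite{Sr} treats Hecke eigenforms and
interprets the regulator as a boundary map; its analytic part also rests
on the results of Gekeler and Papikian. Related theorems for $K_2$ are
due to Kondo \cite{Ko} and P\'al \cite{Pal}.

We keep Beilinson's plan, but replace all the steps just listed by
consequences of one elementary identity, \eqref{finite} below. It
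expresses the zeta function of a lattice through a finite sum, and the
derivative of this sum at $s=0$ is read off from the definition of
$\Delta$. The resulting limit formula also gives the growth of $\Delta$
at the cusps, after which a dimension count produces the class. No
functional equation, Hecke or Atkin--Lehner operator, Fourier expansion
of an Eisenstein series, or ramification index is used.

The intermediate statements have precedents, and what we contribute is
the short route through them. The closest work is that of Wei, who
proved a limit formula and applied it to derivatives of Rankin
$L$-functions in \cite{We1}. In \cite{We2} he obtained the limit formula
at $s=0$ in every rank, by way of a Stieltjes-type formula for the
Taylor coefficients; Lemma~\ref{limit} is a special case of his result.
The ultrametric cancellation in our proof is familiar from the rank one
theory \cite{Ha,GrRo}. Corollary~\ref{growth} and
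Proposition~\ref{cusps} are due to Gekeler \cite{Ge1,Ge3}, and counting
quotients of discriminants is the customary approach to the latter (see
\cite{PW}). The unfolding is Rankin's, as adapted to the tree in
\cite{Pa}. We prove all these statements here.

Sections~2 and~3 collect the definitions and the standard facts that we
assume. Section~4 contains the limit formula, and Section~5 the
computation of $L'_{f,g}(0)$. The class is constructed in Section~6 and
its regulator is evaluated in Section~7.

\section{Notation}

\begin{itemize}
\item[-] $A=\F_q[T]$ and $K=\F_q(T)$, of characteristic $p$.
\item[-] $\KI=\F_q((T^{-1}))$ and $\OO=\F_q[[T^{-1}]]$.
\item[-] $\CI$ is a completed algebraic closure of $\KI$, with $|T|=q$.
\item[-] $\Omega=\CI-\KI$, and $|\tau|_i=\min_{x\in\KI}|\tau-x|$ for
$\tau\in\Omega$.
\item[-] $I\neq 1$ is monic and square-free, with $r$ prime factors.
Divisors of $I$ are taken monic. The M\"obius function is $\mu$, so that
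$\sum_{d|I}\mu(d)=0$.
\item[-] $\Gamma=\Gamma_0(I)$ is the group of matrices in $GL_2(A)$ with
lower left entry in $IA$, and $N\subset\Gamma$ is the group of
translations $\tau\mapsto\tau+b$, $b\in A$.
\item[-] $\zeta_I(s)=\sum|a|^{-s}$, summed over the monic $a\in A$ prime
to $I$.
\end{itemize}

\section{Preliminaries on the tree and the modular curve}

References for this section are \cite{Ge1,Ge2,Ge3,GeRe}. The measure,
the Fourier coefficients and the $L$-function are normalized as in
\cite{CS}.

\subsection{The tree and the building map}

The Bruhat--Tits tree $\T$ of $PGL_2(\KI)$ has vertices $v(k,x)$, with
$k\in\ZZ$ and $x\in\KI/T^{-k}\OO$. Its set $Y(\T)$ of oriented edges
consists of the edges $e(k,x)$ from $v(k,x)$ to $v(k-1,x)$ and their
opposites. We write $o(e)$ for the origin of $e$.

The building map from $\Omega$ to the realization of $\T$ is
$GL_2(\KI)$-equivariant. The points above $v(k,x)$ are those with
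$|\tau-x|=|\tau|_i=q^{-k}$, and for them
\begin{equation}\label{norm}
|m\tau+n|=\max\{q^{-k}|m|,\ |mx+n|\}\qquad(m,n\in\KI).
\end{equation}
If $\gamma\in GL_2(A)$ has bottom row $(m,n)$, then
$|\gamma\tau|_i=|\tau|_i\,|m\tau+n|^{-2}$.

A function on $\Omega$ which is constant above each vertex is viewed as
a function of $e\in Y(\T)$ by evaluating it above $o(e)$. This applies
to $\log_q|u|$ for every invertible holomorphic function $u$ on
$\Omega$.

\subsection{Cusp forms and their convolution}

A cusp form of JLD-type for $\Gamma$ is a $\Gamma$-invariant function
$f:Y(\T)\to\C$, finitely supported modulo $\Gamma$, which changes sign
when an edge is reversed and sums to zero over the edges leaving any
vertex. It has a Fourier expansion
\begin{equation}\label{fourier}
f(e(k,x))=q^{2-k}\sum_{\substack{0\neq m\in A\\ \deg m\le k-2}}
|m|\,c(f,m)\,\eta(mx).
\end{equation}
Here $\eta(\sum a_jT^{-j})=\exp(2\pi i\,{\rm Tr}_{\F_q/\F_p}(a_1)/p)$,
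and $c(f,m)$ depends only on the ideal $(m)$. The $c(f,m)$ are bounded
because $f$ is. For $\re s>2$ put
\[
L_{f,g}(s)=\zeta_I(2s)\sum_{m\ {\rm monic}}
\frac{c(f,m)\,\overline{c(g,m)}}{|m|^{s-1}}.
\]
The integral of a finitely supported function $h$ on
$\Gamma\backslash Y(\T)$ is
\[
\int h\,d\nu=\frac{q-1}{2}\sum_{e\in\Gamma\backslash Y(\T)}
\frac{h(e)}{\#\Stab_\Gamma(e)}.
\]

\subsection{The discriminant and the curve $X_0(I)$}

By a lattice we mean a discrete free $A$-submodule $\Lambda\subset\CI$
of rank two. Its exponential and its discriminant are
\begin{equation}\label{delta}
e_\Lambda(z)=z\prod_{0\neq\lambda\in\Lambda}\Big(1-\frac z\lambda\Big),
\qquad
\Delta(\Lambda)=T\prod_{0\neq a\in T^{-1}\Lambda/\Lambda}
e_\Lambda(a)^{-1}.
\end{equation}
Thus $\Delta(c\Lambda)=c^{1-q^2}\Delta(\Lambda)$ for $c\in\CI^*$. We set
$\Delta(\tau)=\Delta(A\tau+A)$.

The Drinfeld modular curve $X=X_0(I)$ is smooth, projective and
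geometrically connected over $K$. The set $X(\CI)$ is the union of
$\Gamma\backslash\Omega$ and $2^r$ cusps, all rational over $K$. For
$d|I$ the function
\[
u_d(\tau)=\Delta(d\tau)/\Delta(\tau)
\]
is a modular unit: it belongs to $K(X)^*$ and its divisor is supported
on the cusps.

\section{Eisenstein series and modular units}

\subsection{The limit formula}

A lattice $\Lambda$ has $O(R^2)$ points of absolute value at most $R$,
so the series $Z(\Lambda,s)=\sum_{0\neq\lambda\in\Lambda}|\lambda|^{-s}$
converges absolutely for $\re s>2$.

\begin{lem}\label{limit}
The function $Z(\Lambda,s)$ extends meromorphically to $\C$, and near
$s=0$
\[
Z(\Lambda,s)=-1-\frac{s}{q^2-1}\ln|\Delta(\Lambda)|+O(s^2).
\]
\end{lem}

\begin{proof}
Let $a$ run over representatives of the $q^2-1$ non-zero classes of
$T^{-1}\Lambda/\Lambda$. Split the series
$Z(T^{-1}\Lambda,s)=q^sZ(\Lambda,s)$ into its $q^2$ cosets and subtract
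$Z(\Lambda,s)$ from each. This gives
\begin{equation}\label{finite}
(q^s-q^2)\,Z(\Lambda,s)=\sum_a\Big(|a|^{-s}+
\sum_{0\neq\lambda\in\Lambda}
\big(|\lambda-a|^{-s}-|\lambda|^{-s}\big)\Big).
\end{equation}
If $|\lambda|>|a|$ then $|\lambda-a|=|\lambda|$. So the right side is a
finite sum, which provides the continuation. By \eqref{delta}, the term
indexed by $a$ is $1-s\ln|e_\Lambda(a)|+O(s^2)$, and the total is
\[
(q^2-1)+s\big(\ln|\Delta(\Lambda)|-\ln q\big)+O(s^2).
\]
Now divide by $q^s-q^2=-(q^2-1)+s\ln q+O(s^2)$.
\end{proof}

\begin{cor}\label{growth}
If $|\tau|_i=y=q^k$ for an integer $k\ge0$, then
$\log_q|\Delta(\tau)|=q^2+q-qy$.
\end{cor}

\begin{proof}
Since $\KI=A+\OO$, a translation by $A$ puts $\tau$ above $v(-k,0)$.
Then $|m\tau+n|=\max\{y|m|,|n|\}$ by \eqref{norm}. The number of points
of $A\tau+A$ of absolute value $q^j$ is therefore $(q-1)q^j$ for
$0\le j<k$, and $(q^2-1)q^{2j}/y$ for $j\ge k$. Hence
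\[
Z(A\tau+A,s)=\alpha_1+(\alpha_2-\alpha_1)\,y^{1-s},
\]
where
\[
\alpha_n=\frac{q^n-1}{1-q^{n-s}}=-1-\frac{q^n\ln q}{q^n-1}\,s+O(s^2).
\]
The coefficient of $s$ is $-(q^2+q-qy)\ln q/(q^2-1)$, and
Lemma~\ref{limit} gives the claim.
\end{proof}

\subsection{The Eisenstein series of level $I$}

For $\re s>2$ define
\begin{equation}\label{eis}
\E(\tau,s)=\sum_{\substack{m\in IA,\ n\in A\\ (n,I)=1}}
\frac{|\tau|_i^s}{|m\tau+n|^{2s}}
=|\tau|_i^s\sum_{d|I}\mu(d)\,Z(AI\tau+Ad,\,2s).
\end{equation}
The second equality is M\"obius inversion applied to $(n,I)$. The same
lattices define a modular unit
\[
U(\tau)=\prod_{d|I}\Delta(AI\tau+Ad)^{\mu(d)}
=\prod_{d|I}\big(d^{1-q^2}u_{I/d}(\tau)\big)^{\mu(d)}.
\]
By Lemma~\ref{limit}, $\E(\tau,s)$ is meromorphic in $s$. The constant
terms at $s=0$ cancel because $\sum_{d|I}\mu(d)=0$, leaving
\begin{equation}\label{eisexp}
\E(\tau,s)=-\frac{2\ln q}{q^2-1}\,\log_q|U(\tau)|\cdot s+O(s^2).
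\end{equation}

\section{The special value of the $L$-function}

\begin{thm}\label{value}
For cusp forms $f,g$ for $\Gamma$, the function $L_{f,g}(s)$ extends
meromorphically to $\C$ and vanishes at $s=0$. Moreover
\[
\int\log_q|U|\,f\bar g\,d\nu=-\frac{q^2(q^2-1)}{2\ln q}\,L'_{f,g}(0).
\]
\end{thm}

\begin{proof}
Let $\re s>2$. The pairs $(m,n)$ in \eqref{eis} are exactly the products
$a\cdot(m',n')$ with $a$ monic and prime to $I$, with $m',n'$ coprime,
and with $I|m'$. This factorization is unique. Each such $(m',n')$ is
the bottom row of $q-1$ cosets in $N\backslash\Gamma$, one for each
determinant. Therefore
\[
\E(\tau,s)=\frac{\zeta_I(2s)}{q-1}
\sum_{\gamma\in N\backslash\Gamma}|\gamma\tau|_i^s .
\]
In particular $\E$ is a $\Gamma$-invariant function on $Y(\T)$.

The function $h=f\bar g$ takes equal values on opposite edges, and
$h(e(k,x))=0$ for $k\le1$ by \eqref{fourier}. For $k\ge2$ the group $N$
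acts freely on the edges $e(k,x)$, with orbits indexed by the group
$G_k=\KI/(A+T^{-k}\OO)$ of order $q^{k-1}$. Unfolding from
$\Gamma\backslash Y(\T)$ to $N\backslash Y(\T)$, and counting both
orientations, we get
\[
\int\E\,h\,d\nu=\frac{\zeta_I(2s)}{2}\sum_{k\ge2}
\big(q^{-ks}+q^{-(k-1)s}\big)\sum_{x\in G_k}h(e(k,x)).
\]
The characters $x\mapsto\eta(mx)$ in \eqref{fourier} are distinct
characters of $G_k$, so
\[
\sum_{x\in G_k}h(e(k,x))=(q-1)\,q^{3-k}
\sum_{\substack{m\ {\rm monic}\\ \deg m\le k-2}}
|m|^2c(f,m)\overline{c(g,m)}.
\]
For each $m$, sum the geometric series over $k\ge\deg m+2$. The result
is
\begin{equation}\label{rankin}
\int\E\,h\,d\nu=
\frac{(q-1)(1+q^s)\,q^{1-2s}}{2\,(1-q^{-1-s})}\;L_{f,g}(s).
\end{equation}
The integral is a finite sum of meromorphic functions, so
\eqref{rankin} continues $L_{f,g}$. The factor in front of $L_{f,g}(s)$
equals $q^2$ at $s=0$. Insert \eqref{eisexp} and compare the terms of
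order $0$ and $1$ in $s$.
\end{proof}

\section{Elements in $K$-theory}

\subsection{Cocycles and the regulator}

A class in $H^3_{\M}(X\times X,\Q(2))$ is represented by a finite sum
$\sum_j(C_j,w_j)$, where $C_j\subset X\times X$ is an irreducible curve,
$w_j\in K(C_j)^*\otimes\Q$, and $\sum_j\dv(w_j)=0$ as a zero-cycle on
$X\times X$.

The regulator in Theorem~\ref{main} is the pairing defined in
\cite[\S7.2]{CS}. It adds up, over $j$, the integrals of
$\log_q|w_j|\,f\bar g$ on the graph attached to $C_j$, with $f$ pulled
back from the first factor and $g$ from the second. We shall evaluate it
only on fibres and on the diagonal $D\simeq X$. A fibre $P\times X$ or
$X\times P$ contributes $0$: one projection is constant on it, so one of
the two cochains pulls back to zero. A term $(D,w)$, with $w$ a modular
unit, contributes
\begin{equation}\label{diag}
\int\log_q|w|\,f\bar g\,d\nu .
\end{equation}

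\subsection{Cusps}

\begin{prop}\label{cusps}
Every divisor of degree zero supported on the cusps of $X$ is the
divisor of an element of $K(X)^*\otimes\Q$.
\end{prop}

\begin{proof}
These divisors span a $\Q$-vector space of dimension $2^r-1$. So it is
enough to show that the $2^r-1$ divisors $\dv(u_d)$, $d\neq1$, are
linearly independent. A relation among them gives a constant function
\[
F(\tau)=\prod_{d|I}\Delta(d\tau)^{n_d},\qquad n_d\in\ZZ,\quad
\sum_{d|I}n_d=0,
\]
and we must show that every $n_d$ is zero.

Fix $c|I$ and put $\tau=z/(cz+1)$, where $|z|_i=y$ is an integral power
of $q$ with $y\ge|I|$. For $d|I$ let $\delta=(c,d)$. The Euclidean
algorithm, applied to the coefficients of $z$, gives $b\in A$
independent of $z$ such that
\[
(cz+1)(Ad\tau+A)=A\,dz+A(cz+1)=A(\delta z+b)+A\frac d\delta
=\frac d\delta\,(Az_d+A),
\]
where $z_d=\delta(\delta z+b)/d$. Since $\Delta$ is homogeneous and
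$\sum n_d=0$, it follows that $\prod_d\Delta(z_d)^{n_d}$ does not depend
on $z$. Now $|z_d|_i=y|\delta|^2/|d|\ge1$, so Corollary~\ref{growth}
gives
\[
\log_q\Big|\prod_{d|I}\Delta(z_d)^{n_d}\Big|
=-qy\sum_{d|I}\frac{|(c,d)|^2}{|d|}\,n_d .
\]
As $y$ can vary, the last sum vanishes, and this holds for every $c|I$.
But the matrix $\big(|(c,d)|^2/|d|\big)_{c,d}$ is the tensor product,
over the primes $\ell|I$, of the invertible matrices
$\left(\begin{smallmatrix}1&|\ell|^{-1}\\
1&|\ell|\end{smallmatrix}\right)$. Hence all $n_d$ are zero.
\end{proof}

\subsection{A class in $H^3_{\M}(X_0(I)\times X_0(I),\Q(2))$}

Write $\dv(U)=\sum_P a_PP$, a sum over the cusps, and fix one cusp $O$.
By Proposition~\ref{cusps} there are $w_P\in K(X)^*\otimes\Q$ with
$\dv(w_P)=a_P(P-O)$. Following Beilinson, we correct the diagonal by
fibres:
\begin{equation}\label{xi}
\Xi_0(I)=(D,U)-(X\times O,\,U)-\sum_P(P\times X,\,w_P).
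\end{equation}
Each of these curves is identified with $X$ by a projection. The divisor
of \eqref{xi} is
\[
\sum_Pa_P\Big((P,P)-(P,O)-\big((P,P)-(P,O)\big)\Big)=0,
\]
so $\Xi_0(I)$ defines a class in $H^3_{\M}(X\times X,\Q(2))$. It does
not depend on $f$ or $g$.

\section{The final result}

\begin{proof}[Proof of Theorem~\ref{main}]
The fibres in \eqref{xi} contribute nothing to the regulator. By
\eqref{diag} and Theorem~\ref{value}, we have $L_{f,g}(0)=0$ and
\[
\langle\reg(\Xi_0(I)),f\bar g\rangle=\int\log_q|U|\,f\bar g\,d\nu
=-\frac{q^2(q+1)}{2}\cdot\frac{q-1}{\ln q}\,L'_{f,g}(0).\qedhere
\]
\end{proof}

\begin{rem}\label{constant}
Theorem~8.1 of \cite{CS} states \eqref{formula} with the constant
$\kappa'=\prod(|\ell|+1)$, the product being over all but one of the
primes $\ell|I$. The class $(\kappa'/\kappa)\,\Xi_0(I)$ satisfies
exactly that statement.

When $I$ is not prime we have $\prod_{d|I}d^{\mu(d)}=1$, so $U$ is the
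unit $\Delta_I=\prod_{d|I}\Delta((I/d)\tau)^{\mu(d)}$. The cocycle of
\cite{CS} has diagonal term $(D,\Delta_I^{\kappa'})$. For that
particular cocycle, with $\Delta$ normalized as in \eqref{delta},
Theorem~\ref{value} gives $q^2(q+1)/2$ times the value printed there.
Since the coefficients are rational, this factor has no effect on the
existence statement.
\end{rem}

\end{document}
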